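\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\mm{\mathfrak m}
\def\nn{\mathfrak n}
\def\bb{\mathfrak b}
\def\OO{\mathcal O}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\embdim}{emb\,dim}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{A Macaulay theorem for one-dimensional tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hilbert functions of one-dimensional Cohen-Macaulay local rings whose multiplicity $e$ and first Hilbert coefficient $e_1$ satisfy $e_1\leq 2e-\sqrt{2e}-3$. They are the functions whose differences from $e$ obey Macaulay's inequalities. For prescribed differences and large $e$ they all come from numerical semigroups. A similar theorem, with one inequality strengthened, holds for Gorenstein rings. We also find the least multiplicity at which a Hilbert function can drop in a given degree. Finally, we show that the quadratic tangent cone of a numerical semigroup ring can have an arbitrarily oscillating Hilbert function, and that it can be Koszul without being $G$-quadratic.
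\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\mm)$ be a Cohen-Macaulay local ring of dimension one. Its tangent cone is the graded ring $\gr_\mm R=\oplus_{k\geq 0}\mm^k/\mm^{k+1}$, and its Hilbert function is $\HF_R(k)=\ell(\mm^k/\mm^{k+1})$. This function is at most the multiplicity $e$ of $R$, with equality for large $k$. It is therefore determined by $e$ and by the numbers
$$
v_k=e-\HF_R(k), \qquad k\geq 1,
$$
which we call the \emph{defects} of $R$. The first defect is $v_1=e-\embdim R$, and the first Hilbert coefficient of $R$ is $e_1=e-1+\sum_{k\geq1}v_k$.

Throughout, $K$ is an infinite field. Basic examples of such rings come from numerical semigroups, that is, from submonoids $H\subseteq\NN$ with finite complement. We attach to $H$ the multiplicity, the Hilbert function and the defects of the ring $K[H]=K[t^h:h\in H]$ localized at $\mm=(t^h:0\neq h\in H)$. If $H$ has $n$ minimal generators, we write $\gr_\mm K[H]=K[x_1,\dots,x_n]/I_H^*$.

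Macaulay's theorem lists the Hilbert functions of standard graded algebras, and by artinian reduction also those of the Cohen-Macaulay ones. It is an old problem to do the same for Cohen-Macaulay local rings. The problem is open already in dimension one, where the tangent cone may have depth zero, see \cite{Rossi} and \cite{RV-book}. The Hilbert polynomials were determined by Elias in \cite{Elias-poly}. The Hilbert functions are understood when $v_1\leq 2$ or $e_1\leq e+1$, by work of Sally, Elias, Rossi and Valla, see \cite{Sally}, \cite{EV}, \cite{RV}, \cite{RV-book}. They are non-decreasing in embedding dimension at most three (\cite{Elias}). In general they may decrease (\cite{HW}, \cite{Orecchia}, \cite{GR}), even for Gorenstein rings (\cite{OST}).

Our main result, Theorem \ref{thm:main}, solves the problem whenever the multiplicity exceeds the sum of the defects by a small margin. Let $N$ be the least nonnegative integer with $\binom{N+1}{2}\geq v_1$, and assume that $e\geq 1+N+\sum v_k$. Then a one-dimensional Cohen-Macaulay local ring with multiplicity $e$ and defects $v_1,v_2,\dots$ exists if and only if
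\begin{equation}
\label{eq:admissible}
v_{k+1}\leq v_k^{\langle k+1\rangle} \quad\text{for all } k\geq 1,
\end{equation}
where $a^{\langle d\rangle}$ is Macaulay's bound. The assumption reads $e_1\leq 2e-2-N$, so it holds whenever $e_1\leq 2e-\sqrt{2e}-3$. The ring may be chosen reduced, and for large $e$ it may be chosen to be a numerical semigroup ring. The necessity of \eqref{eq:admissible} is essentially known, being an instance of the growth bounds over artinian rings of Blancafort and Elias (\cite{Blancafort}, \cite{BE}). What is new, to our knowledge, is that there is no other restriction. The constructions are elementary.

Gorenstein rings obey exactly one more restriction. In Theorem \ref{thm:gorenstein} we fix $v_2,v_3,\dots$ and take $v_1$ and $e-2v_1$ large. We prove that a Gorenstein ring with these data exists if and only if $v_2\geq 1$, the inequalities \eqref{eq:admissible} hold, and
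$$
v_3\leq (v_2-1)^{\langle 3\rangle}.
$$
The ring may then be chosen to be that of a symmetric numerical semigroup.

In Corollary \ref{cor:drop} we show that the least multiplicity of a ring with $\HF_R(k)<\HF_R(k-1)$ is $\binom{k+3}{2}$, for each $k\geq 2$. This also shows that the bound on $e$ in Theorem \ref{thm:main} cannot be lowered in general. Below that bound further restrictions appear, and we do not determine them all.

We then turn to the case when $I_H^*$ is generated by quadrics, studied by Herzog and Stamate in \cite{HeS} and by Stamate in \cite{St}. Recall that a standard graded algebra is \emph{$G$-quadratic} if its defining ideal has a quadratic Gr\"obner basis for some choice of coordinates and term order. Such algebras are Koszul. For $n\leq 5$ it is proved in \cite{St} that a quadratic tangent cone has a non-decreasing Hilbert function. It is also proved there, for $K$ algebraically closed of characteristic $\neq 2$, that it is Koszul only if it is $G$-quadratic, and it is asked whether this remains true for all $n$.

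Neither statement survives. By Theorem \ref{thm:quadratic}, every finite list of integers occurs as the list of initial differences of the Hilbert function of some $H$ for which $I_H^*$ is generated by quadratic monomials. By Theorem \ref{thm:koszul}, the answer to Stamate's question is negative for all $n\geq 8$. The cases $n=6,7$ remain open.

\section{The Macaulay inequalities}
\label{sec:necessary}

In this section we collect the restrictions on the defects.

Given $d\geq 1$, a positive integer $a$ can be written uniquely as $a=\binom{a_d}{d}+\dots+\binom{a_j}{j}$ with $a_d>\dots>a_j\geq j\geq 1$. One sets $a^{\langle d\rangle}=\binom{a_d+1}{d+1}+\dots+\binom{a_j+1}{j+1}$ and $0^{\langle d\rangle}=0$. An \emph{order ideal} is a nonempty subset $\OO\subseteq\NN^N$ such that $\beta\leq\alpha\in\OO$ implies $\beta\in\OO$. The degree of $\alpha$ is $|\alpha|=\sum\alpha_i$.

\begin{Theorem}[Macaulay, {\cite[Theorem 4.2.10]{BH}}]
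\label{thm:macaulay}
Let $c_1,c_2,\dots$ be nonnegative integers. There is an order ideal with $c_d$ elements of degree $d$ for all $d\geq 1$ if and only if $c_{d+1}\leq c_d^{\langle d\rangle}$ for all $d\geq 1$.
\end{Theorem}

We call a sequence $(v_k)_{k\geq 1}$ of nonnegative integers \emph{admissible} if it has finitely many nonzero terms and satisfies \eqref{eq:admissible}. Thus $v_k$ plays the role of $c_{k+1}$.

The next lemma is a weak form of the results in \cite{Blancafort}. We include a proof, valid in any characteristic.

\begin{Lemma}
\label{lemma:artinian}
Let $A=\oplus_{d\geq 0}A_d$ be a graded ring generated by finitely many elements of degree one over an artinian local ring $A_0$. Then $\ell(A_{d+1})\leq\ell(A_d)^{\langle d\rangle}$ for all $d\geq1$.
\end{Lemma}

\begin{proof}
Let $\nn$ be the maximal ideal of $A_0$. The bigraded ring $\oplus_{i,d}\nn^iA_d/\nn^{i+1}A_d$ is a quotient of a polynomial ring over $A_0/\nn$, in variables $U_j$ of bidegree $(1,0)$ and $X_j$ of bidegree $(0,1)$. Its standard monomials $U^\alpha X^\beta$ for a term order form a basis. Only finitely many $\alpha$ occur, and for each of them the exponents $\beta$ that occur form an order ideal. Placed in disjoint sets of coordinates, these order ideals have as union an order ideal with $\ell(A_d)$ elements of degree $d$, for each $d\geq 1$. Now apply Theorem \ref{thm:macaulay}.
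\end{proof}

For the rest of this section $(R,\mm)$ is a one-dimensional Cohen-Macaulay local ring with multiplicity $e$ and defects $v_k$. Passing to $R[T]_{\mm[T]}$ changes neither the Hilbert function nor the Gorenstein property, so we assume that $R/\mm$ is infinite. Let $(x)$ be a minimal reduction of $\mm$. Then $x$ is regular, $x\notin\mm^2$, and $\ell(\mm^k/x\mm^k)=e$ for all $k\geq 0$. Hence $v_k=\ell(\mm^{k+1}/x\mm^k)$. The ring
$$
A=R/(x)\ \oplus\ \mm/(x)\ \oplus\ \mm^2/x\mm\ \oplus\ \mm^3/x\mm^2\ \oplus\cdots
$$
is generated in degree one over $R/(x)$, and $\ell(A_{k+1})=v_k$. So Lemma \ref{lemma:artinian} gives the following.

\begin{Proposition}
\label{prop:admissible}
The sequence of defects of $R$ is admissible.
\end{Proposition}

In the Gorenstein case a large first defect forces $A$ to have a socle element of degree three.

\begin{Proposition}
\label{prop:gorenstein}
Assume that $R$ is Gorenstein.
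\begin{enumerate}
\item[(i)] If $v_1\geq v_2v_3+2$, then $v_2\geq 1$ and $v_3\leq (v_2-1)^{\langle 3\rangle}$.
\item[(ii)] One has $e\geq 2v_1-(v_2v_3)^2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\bb=\{b\in\mm: b\mm^3\subseteq x\mm^3\}$. This is the kernel of the multiplication map $\mm\to\Hom_R(A_3,A_4)$, so $\ell(\mm/\bb)\leq v_2v_3$. Let $\nn$ and $\bar\bb$ be the images of $\mm$ and $\bb$ in the artinian Gorenstein ring $R/(x)$. Since $(x)\cap\mm^2=x\mm$, we have $\ell(\nn^2)=v_1$. By duality,
\begin{equation}
\label{eq:dual}
\ell(0:\nn^2)=e-v_1.
\end{equation}

(i) Suppose that no nonzero element of $A_3$ is killed by $A_1$. For $b\in\bb$ and $c\in\mm^2$ we have $bc\,\mm\subseteq b\mm^3\subseteq x\mm^3$. So the class of $bc$ in $A_3$ is killed by $A_1$, and therefore $bc\in x\mm^2$. This shows that $\bar\bb\subseteq 0:\nn^2$. By \eqref{eq:dual},
$$
v_2v_3\geq\ell(\nn/\bar\bb)\geq (e-1)-(e-v_1)=v_1-1,
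$$
against the hypothesis.

Hence $A_3$ has a submodule of length one which is killed by $A_1$. This submodule is an ideal of $A$. The components of degrees $3$ and $4$ of the quotient ring have lengths $v_2-1$ and $v_3$, and Lemma \ref{lemma:artinian} applies.

(ii) We have $\bar\bb\nn\subseteq 0:\nn^2$, and $\nn^2/\bar\bb\nn$ is a quotient of $(\nn/\bar\bb)\otimes(\nn/\bar\bb)$. Thus $v_1\leq (e-v_1)+(v_2v_3)^2$.
\end{proof}

Our last restriction rests on the following theorem.

\begin{Theorem}[Eakin and Sathaye, \cite{ES}]
\label{thm:es}
Let $I$ be an ideal in a local ring with infinite residue field. If $I^i$ is generated by fewer than $\binom{i+r}{r}$ elements, then $I^i=JI^{i-1}$ for an ideal $J\subseteq I$ generated by $r$ elements.
\end{Theorem}

\begin{Proposition}
\label{prop:drop}
If $\HF_R(k)<\HF_R(k-1)$, then $\HF_R(k+1)\geq\binom{k+3}{2}$.
\end{Proposition}

\begin{proof}
Assume that $\HF_R(k+1)<\binom{k+3}{2}$. By Theorem \ref{thm:es}, $\mm^{k+1}=(y,z)\mm^k$ for some $y,z\in\mm$. The ideal $(y,z)$ is $\mm$-primary, so by prime avoidance we may take $y$ regular. Multiplication by $z$ on the finite length module $\mm^k/y\mm^k$ has kernel and cokernel of the same length. The cokernel is $\mm^k/\mm^{k+1}$. The kernel contains $y\mm^{k-1}/y\mm^k\cong\mm^{k-1}/\mm^k$. Hence $\HF_R(k-1)\leq\HF_R(k)$.
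\end{proof}

In embedding dimension three the inequality $\HF_R(k+1)\geq\binom{k+3}{2}$ forces the tangent cone to agree with a polynomial ring up to degree $k+1$. So Proposition \ref{prop:drop} contains the theorem of Elias \cite{Elias}. A related monotonicity result for modules over hypersurfaces is due to Puthenpurakal \cite{Pu}.

\section{Cohen-Macaulay and Gorenstein Hilbert functions}
\label{sec:main}

We now prove that the inequalities of Section \ref{sec:necessary} are sufficient. For numerical semigroups we use sumsets, whose growth was related to Macaulay's theorem by Eliahou in \cite{Eliahou}. For $V\subseteq\NN$ we write $kV$ for the set of sums of $k$ elements of $V$. Intervals are intervals of integers.

\begin{Lemma}
\label{lemma:shift}
Let $V\subseteq\NN$ be a cofinite set containing $0$, and let $e\geq 1$ satisfy $e+2V\subseteq V$. Then $H=\{0\}\cup(e+V)$ is a numerical semigroup of multiplicity $e$, with defects $v_k=|(k+1)V\setminus kV|$.
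\end{Lemma}

\begin{proof}
The hypothesis says that $H$ is closed under addition. The ideal $\mm^k$ is spanned by the monomials with exponents in $ke+kV$, and
$$
e+(k+1)V\subseteq kV\subseteq(k+1)V.
$$
The first inclusion has a complement with $\HF_{K[H]}(k)$ elements. The composite inclusion has a complement with $e$ elements, one in each residue class modulo $e$.
\end{proof}

\begin{Lemma}
\label{lemma:sumset}
Let $(v_k)$ be admissible. There is a cofinite set $X\subseteq\NN$ containing $0$ such that $|(k+1)X\setminus kX|=v_k$ for all $k\geq 1$.
\end{Lemma}

\begin{proof}
Choose $N\geq 1$ with $\binom{N+1}{2}\geq v_1$. By Theorem \ref{thm:macaulay} there is a finite order ideal $\OO\subset\NN^N$ containing the unit vectors and having $v_k$ elements of degree $k+1$, for all $k\geq1$. Choose $D$ larger than all the degrees in $\OO$, put $M=D^{N}$ and $c=DM$, and define the additive map
$$
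\varphi:\NN^N\to\NN,\qquad\varphi(\alpha)=|\alpha|M+\sum_{i=1}^N\alpha_iD^{i-1}.
$$
On the vectors of degree less than $D$ it is injective and takes values less than $c$. On all other vectors it takes values at least $c$. Let
$$
X=\{\varphi(\alpha):|\alpha|\leq 1\}\ \cup\ \varphi(\NN^N\setminus\OO)\ \cup\ [c,\infty).
$$
A sum of elements of $X$ lies in $X$ as soon as one summand belongs to the second or the third of these sets. Therefore
$$
kX=X\cup\{\varphi(\alpha):\alpha\in\OO,\ |\alpha|\leq k\}.
$$
The numbers $\varphi(\alpha)$ with $\alpha\in\OO$ and $|\alpha|\geq 2$ are distinct and do not lie in $X$. The claim follows.
\end{proof}

We can now prove the main result. The reduced rings in its proof are pullbacks of a finite set of points, a type of construction used by Gupta and Roberts in \cite{GR}. The points are the standard lifting of a monomial ideal, see \cite{GGR}.

\begin{Theorem}
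\label{thm:main}
Let $(v_k)_{k\geq1}$ be nonnegative integers, almost all zero, and let $N\geq 0$ be the least integer with $\binom{N+1}{2}\geq v_1$. For every integer
\begin{equation}
\label{eq:range}
e\geq 1+N+\sum_{k\geq1}v_k
\end{equation}
the following are equivalent:
\begin{enumerate}
\item[(i)] the function $1,\ e-v_1,\ e-v_2,\dots$ is the Hilbert function of a one-dimensional Cohen-Macaulay local ring;
\item[(ii)] it is the Hilbert function of a reduced curve singularity over $K$ with $e$ smooth branches;
\item[(iii)] $v_{k+1}\leq v_k^{\langle k+1\rangle}$ for all $k\geq 1$.
\end{enumerate}
For all sufficiently large $e$ these conditions are also equivalent to:
\begin{enumerate}
\item[(iv)] this function is the Hilbert function of a numerical semigroup.
\end{enumerate}
\end{Theorem}

\begin{proof}
Each of (ii) and (iv) implies (i), and (i) implies (iii) by Proposition \ref{prop:admissible}. Assume (iii).

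Let $X$ be as in Lemma \ref{lemma:sumset}, and choose $c\geq1$ with $[c,\infty)\subseteq X$. For every $e\geq c$ we have $e+2X\subseteq X$, so (iv) follows from Lemma \ref{lemma:shift}.

To prove (ii), take an order ideal $\OO\subseteq\NN^N$ with $N$ elements of degree one and $v_k$ elements of degree $k+1$. By \eqref{eq:range} we have $|\OO|\leq e$. Choose distinct elements $\gamma_0,\gamma_1,\dots$ of $K$, and consider the points $P_\beta=(\gamma_{\beta_1},\dots,\gamma_{\beta_N})$ for $\beta\in\OO$. Let $\Lambda_0=K^{\OO}$ be the algebra of functions on these points, and let $V_0\subseteq\Lambda_0$ be the subspace of affine functions.

The polynomials $f_\alpha=\prod_i\prod_{j<\alpha_i}(z_i-\gamma_j)$ with $|\alpha|\leq k$ span all polynomials of degree at most $k$. Moreover $f_\alpha(P_\beta)\neq 0$ if and only if $\alpha\leq\beta$. So the $f_\alpha$ with $\alpha\notin\OO$ vanish in $\Lambda_0$, and the others form a basis. Hence the span $V_0^k$ of the products of $k$ elements of $V_0$ has dimension $|\{\alpha\in\OO:|\alpha|\leq k\}|$.

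Put $\Lambda=\Lambda_0\times K^{e-|\OO|}$ and $V=V_0\times K^{e-|\OO|}$. Then $1\in V$ and $\dim_KV^{k+1}/V^k=v_k$ for $k\geq1$. Let $B=\Lambda[[x]]\cong K[[x]]^e$ and
$$
R=K+xV+x^2B\ \subseteq\ B.
$$
This is a reduced local ring, finite over $K[[x]]$, and its $e$ branches are copies of $K[[x]]$. Its maximal ideal is $\mm=xV+x^2B$. Since $1\in V$, we have $\mm^k=x^kV^k+x^{k+1}B$ for $k\geq 1$. Therefore
$$
\HF_R(k)=\dim_KV^k+\dim_K\Lambda/V^{k+1}=e-v_k. \qedhere
$$
\end{proof}

Table \ref{table:examples} shows some admissible sequences, with the smallest multiplicity allowed by \eqref{eq:range}.

\begin{table}[ht]
\caption{Hilbert functions given by Theorem \ref{thm:main}}
\centering
\begin{tabular}{l r r l}
\hline\hline
nonzero defects & $N$ & $e$ & Hilbert function\\
\hline
$(1,1,1)$ & 1 & 5 & $1,4,4,4,5,\dots$\\
$(3,4)$ & 2 & 10 & $1,7,6,10,\dots$\\
$(3,4,5)$ & 2 & 15 & $1,12,11,10,15,\dots$\\
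$(3,4,4,2)$ & 2 & 16 & $1,13,12,12,14,16,\dots$\\
$(6,10,5,6)$ & 3 & 31 & $1,25,21,26,25,31,\dots$\\
\hline
\end{tabular}
\label{table:examples}
\end{table}

\begin{Example}
The set $X=\{0,4,5\}\cup[16,\infty)$ has $2X\setminus X=\{8,9,10\}$, $3X\setminus 2X=\{12,13,14,15\}$ and $4X=3X$. So for every $e\geq 16$ the semigroup $\{0,e,e+4,e+5\}\cup[e+16,\infty)$ has Hilbert function $1,e-3,e-4,e,e,\dots$.
\end{Example}

\begin{Corollary}
\label{cor:drop}
Let $k\geq 2$. The least multiplicity of a one-dimensional Cohen-Macaulay local ring $R$ with $\HF_R(k)<\HF_R(k-1)$ is $\binom{k+3}{2}$. In particular, the Hilbert function is non-decreasing when $e\leq 9$.
\end{Corollary}

\begin{proof}
The lower bound follows from Proposition \ref{prop:drop}, because $\HF_R(k+1)\leq e$. Let $v_j=j+2$ for $1\leq j\leq k$, and $v_j=0$ for $j>k$. These numbers count monomials in two variables, so the sequence is admissible, and $N=2$. The right side of \eqref{eq:range} equals $\binom{k+3}{2}$. Since $v_k>v_{k-1}$, Theorem \ref{thm:main} provides the required ring.
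\end{proof}

\begin{Remark}
The sequences in this proof show that Theorem \ref{thm:main} fails if the bound \eqref{eq:range} is lowered by one. The bound is also close to optimal for every sequence with $v_1$ large compared to the other defects. Indeed, a ring of embedding dimension $n=e-v_1$ satisfies $e-v_2\leq\binom{n+1}{2}$. This gives $v_1\leq\binom{n+v_2+1}{2}$, hence $e\geq N+v_1-v_2$. The gap between this bound and \eqref{eq:range} does not depend on $v_1$.
\end{Remark}

We pass to Gorenstein rings. A numerical semigroup $H$ is \emph{symmetric} if there is an integer $F$ such that, for each $h\in\ZZ$, exactly one of $h$ and $F-h$ lies in $H$. By Kunz's theorem (\cite[Theorem 4.4.8]{BH}) this is equivalent to $K[H]$ being Gorenstein.

\begin{Theorem}
\label{thm:gorenstein}
Let $(v_k)_{k\geq2}$ be nonnegative integers, almost all zero. There is a constant $C$ such that for all $v_1\geq C$ and all $e\geq 2v_1+C$ the following are equivalent:
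\begin{enumerate}
\item[(i)] the function $1,\ e-v_1,\ e-v_2,\dots$ is the Hilbert function of a one-dimensional Gorenstein local ring;
\item[(ii)] it is the Hilbert function of a symmetric numerical semigroup;
\item[(iii)] $v_2\geq 1$, $\ v_3\leq(v_2-1)^{\langle3\rangle}$, and $v_{k+1}\leq v_k^{\langle k+1\rangle}$ for all $k\geq 3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (ii) implies (i). If $C\geq v_2v_3+2$, then (i) implies (iii) by Propositions \ref{prop:admissible} and \ref{prop:gorenstein}.

Assume (iii). Then the sequence $(v_2,\ v_2-1,\ v_3,\ v_4,\dots)$ is admissible. Let $X$ be the set given for it by Lemma \ref{lemma:sumset}. Choose $c\geq1$ with $[c,\infty)\subseteq X$, and let $g=|\NN\setminus 2X|\leq c$. We require $C\geq 2c+1$ and set
$$
f=v_1+g-1,\qquad\Phi=2f+1.
$$
Then $f\geq 2c$ and $e>\Phi$. Define
$$
V=\big(X\cap[0,f]\big)\ \cup\ \{\Phi-u:u\in[0,f]\setminus X\}\ \cup\ \big([\Phi+1,\infty)\setminus\{\Phi+e\}\big).
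$$
For $u\in[0,\Phi]$, exactly one of $u$ and $\Phi-u$ lies in $V$. In particular $\Phi\notin 2V$. So the elements of $e+2V$ exceed $\Phi$ and differ from $\Phi+e$, and therefore $e+2V\subseteq V$.

By Lemma \ref{lemma:shift}, $H=\{0\}\cup(e+V)$ is a numerical semigroup of multiplicity $e$. It is symmetric with $F=2e+\Phi$. Indeed, the reflection $h\mapsto F-h$ acts on $[e,e+\Phi]$ as required, by the property of $V$ just noted. It also exchanges the integers below $e$, of which only $0$ is in $H$, with the integers above $e+\Phi$, of which only $F$ is not in $H$.

It remains to compute the sumsets of $V$. On $[0,f]$ the sets $kV$ and $kX$ agree. Since $[c,f]\subseteq V$ and $f\geq 2c$, the set $2V$ contains $[f+1,\Phi-1]$. It contains all integers above $\Phi$, because $\Phi+e=c+(\Phi+e-c)$. Finally, $\Phi=c+(\Phi-c)\in 3V$. We conclude that
$$
2V=2X\setminus\{\Phi\},\qquad kV=kX\quad\text{for }k\geq3.
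$$
Since $|\NN\setminus V|=f+2$ and $|\NN\setminus 2V|=g+1$, the first defect of $H$ is $f+1-g=v_1$. The second is $|3X\setminus 2X|+1=v_2$. For $k\geq3$ the $k$-th defect is $|(k+1)X\setminus kX|=v_k$.
\end{proof}

By Proposition \ref{prop:gorenstein}(ii), the condition $e\geq 2v_1+C$ is optimal up to the value of the constant.

\section{Quadratic tangent cones}
\label{sec:quadratic}

The semigroups of Section \ref{sec:main} need not have quadratic tangent cones. To control the equations we first build a non-reduced ring, and then transfer its tangent cone to a numerical semigroup.

Let $W\subset\NN^d$ be a finite order ideal, and let $C$ be the quotient of $K[z_1,\dots,z_d]$ by the monomials $z^u$ with $u\notin W$. Let $\varepsilon:W\to\{0,1\}$ be a function with $\varepsilon(0)=0$ and
$$
\varepsilon(u+u')\geq\varepsilon(u)+\varepsilon(u')\quad\text{whenever } u+u'\in W.
$$
The elements $b_u=x^{-\varepsilon(u)}z^u$, for $u\in W$, are then a $K[x]$-basis of a subring $R$ of $C[x,x^{-1}]$. For $p\geq0$ let
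$$
R_p=R\oplus K[x]y_1\oplus\dots\oplus K[x]y_p,
$$
where $y_iy_j=0$ and $y_ib_u=0$ for $u\neq0$. Let $\mm$ be the maximal ideal generated by $x$, the $y_i$, and the $b_u$ with $u\neq 0$.

\begin{Proposition}
\label{prop:transfer}
For every sufficiently large $p$ there is a numerical semigroup $H$ with $\gr_\mm K[H]\cong\gr_\mm R_p$.
\end{Proposition}

We postpone the proof to Section \ref{sec:proof}.

The next proof develops the idea of \cite[Section 1]{St}, where a new generator $\tau$ is adjoined with $x\tau$ equal to a product of at least three old generators.

\begin{Theorem}
\label{thm:quadratic}
Let $r\geq2$, and let $c_2,\dots,c_r$ be arbitrary integers. For every sufficiently large $n$ there is an $n$-generated numerical semigroup $H$ such that $I_H^*$ is generated by quadratic monomials and
$$
\HF_{K[H]}(k)-\HF_{K[H]}(k-1)=c_k\quad\text{for }2\leq k\leq r.
$$
\end{Theorem}

\begin{proof}
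Put $s=r+1\geq 3$. A \emph{block} of type $(m,b,a)\in\NN^3$ is a set of variables divided into $m$ groups of size $b$ and $s$ further, \emph{special} groups of size $a$. Take finitely many disjoint blocks. Let $W$ consist of the exponents of the squarefree monomials that involve a single block and at most one variable from each group. Then $C$ is defined by quadratic monomials.

Call $z^u$ \emph{full} if it involves all $s$ special groups of its block. Set $\varepsilon(u)=1$ if $z^u$ is full and $\varepsilon(u)=0$ otherwise. The product of two full monomials is zero in $C$, so $\varepsilon$ satisfies the required inequality.

The ring $R$ is generated by $x$, the $z_i$, and the elements $\tau_\mu=\mu/x$, where $\mu$ is a full monomial of degree $s$. For $j\geq0$, the element $x^jz^u$ is a product of $j+|u|$ generators. Any expression for it involving some $\tau_\mu$ has only $j+|u|+2-s$ factors, which is fewer. For $z^u$ full, the element $x^{-1}z^u$ has the unique expression $\tau_\mu z^{u'}$, where $z^{u'}$ involves only non-special variables.

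It follows that $\gr_\mm R_p$ has a basis given by the monomials $x^jz^u$, $\tau_\mu z^{u'}$ and $x^jy_i$. These are precisely the monomials not divisible by a defining monomial of $C$ or by one of
$$
x\tau_\mu,\quad\tau_\mu\tau_{\mu'},\quad z_i\tau_\mu\ \ (\text{if } z_i\mu=0\text{ in }C),\quad y_iy_j,\quad y_iz_j,\quad y_i\tau_\mu .
$$
All of these quadratic monomials vanish in $\gr_\mm R_p$, so they generate its defining ideal.

Counting the basis, we find that the Hilbert series of $\gr_\mm R_p$ is $h(t)/(1-t)$, where
$$
h(t)=1+pt+\sum_{\text{blocks}}(\eta_{m,b,a}(t)-1),\qquad
\eta_{m,b,a}(t)=(1+bt)^m\big((1+at)^s+a^s(t-t^2)\big).
$$
The coefficient of $t^k$ in $h(t)$ is $\HF(k)-\HF(k-1)$. We identify a polynomial with the vector of its coefficients in degrees $2,\dots,r$. Let $\mathcal M\subseteq\ZZ^{r-1}$ be the monoid generated by the $\eta_{m,b,a}$. By Proposition \ref{prop:transfer}, and since increasing $p$ by one adds one generator, it is enough to prove that $\mathcal M=\ZZ^{r-1}$.

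The vectors $\eta_{m,1,0}=(1+t)^m$ with $2\leq m\leq r$ form a basis of $\ZZ^{r-1}$. Let $\mathcal C$ be the closure of the real cone spanned by $\mathcal M$. Letting $b\to\infty$ in $b^{-m}\eta_{m,b,0}$, we get $t^m\in\mathcal C$ for $2\leq m\leq r$. Since $s>r$, letting first $a\to\infty$ and then $b\to\infty$ in $a^{-s}b^{-m}\eta_{m,b,a}$ gives $t^{m+1}-t^{m+2}\in\mathcal C$ for $0\leq m\leq r-2$. For $m=0$ this vector is $-t^2$, and by induction $-t^k\in\mathcal C$ for $2\leq k\leq r$.

So the convex cone spanned by $\mathcal M$ is dense, and hence it is the whole space. For each $w\in\mathcal M$ we therefore have $-qw\in\mathcal M$ for some integer $q\geq1$, and then $-w=-qw+(q-1)w\in\mathcal M$. Thus $\mathcal M$ is a group containing a basis of $\ZZ^{r-1}$.
\end{proof}

\begin{Example}
With $s=3$ and a single block of type $(0,0,4)$ we obtain $h(t)=1+(76+p)t-16t^2+64t^3$. The corresponding semigroups have $G$-quadratic tangent cones, and their Hilbert function drops in degree two.
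\end{Example}

\section{Koszul but not $G$-quadratic}
\label{sec:koszul}

We begin with one semigroup.

\begin{Lemma}
\label{lemma:example}
Let $H=\langle 14,69,93,95,96,99,103,134\rangle$. Let $A$ be the quotient of $K[x_2,\dots,x_8]$ by $x_6^2-x_4x_7$ and by all quadratic monomials other than
\begin{equation}
\label{eq:survivors}
x_7x_2,\quad x_2x_4,\quad x_4x_3,\quad x_3x_5,\quad x_5x_7,\quad x_4x_7,\quad x_6^2.
\end{equation}
Then $\gr_\mm K[H]\cong A[x_1]$, and $A$ is Koszul with Hilbert series $1+7t+6t^2$.
\end{Lemma}

\begin{proof}
The only cubic monomials whose quadratic divisors all occur in \eqref{eq:survivors} are $x_2x_4x_7$ and $x_6^3$. In $A$ these equal $x_2x_6^2=0$ and $x_4x_6x_7=0$. This gives the Hilbert series.

The listed generators of $H$ are distinct modulo $14$ and smaller than $2\cdot69$, so they are minimal. Table \ref{table:sums} lists the sums of two generators other than $e=14$. The bold entries correspond to the monomials in \eqref{eq:survivors}. Every other entry is displayed as a sum of at least three generators, a bold number counting as two. So there is a graded surjection $A[x_1]\to\gr_\mm K[H]$. Both rings have dimension one and multiplicity $14$, so the kernel has finite length. It is zero because $x_1$ is regular on $A[x_1]$.

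\begin{table}[ht]
\caption{Sums of two generators of $H$, with $e=14$}
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|ccccccc}
\hline\hline
 & 69 & 93 & 95 & 96 & 99 & 103 & 134\\
\hline
69 & $96{+}3e$ & $134{+}2e$ & $\mathbf{164}$ & $95{+}5e$ & $12e$ & $\mathbf{172}$ & $189{+}e$\\
93 & & $172{+}e$ & $\mathbf{188}$ & $\mathbf{189}$ & $164{+}2e$ & $14e$ & $199{+}2e$\\
95 & & & $134{+}4e$ & $93{+}7e$ & $96{+}7e$ & $\mathbf{198}$ & $103{+}9e$\\
96 & & & & $164{+}2e$ & $69{+}9e$ & $\mathbf{199}$ & $188{+}3e$\\
99 & & & & & $\mathbf{198}$ & $188{+}e$ & $93{+}10e$\\
103 & & & & & & $164{+}3e$ & $69{+}12e$\\
134 & & & & & & & $198{+}5e$\\
\hline
\end{tabular}
\label{table:sums}
\end{table}

For the Koszul property we use the following criterion from \cite{CTV}. Let $\mathcal F$ be a family of ideals generated by linear forms, containing $0$ and the graded maximal ideal $\nn$. Suppose that each nonzero $I\in\mathcal F$ contains some $J\in\mathcal F$ with $I/J$ cyclic and $J:I\in\mathcal F$. Then the algebra is Koszul.

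Let $J_i$, for $0\leq i\leq 6$, be the ideal generated by the first $i$ terms of the list $x_8,x_2,x_5,x_3,x_7,x_4$. Let $\mathcal F$ consist of the $J_i$ and of all ideals generated by $x_6$, $x_8$ and some further variables. In $A$ we have
\begin{gather*}
J_0:J_1=J_5:J_6=\nn,\qquad J_1:(x_6,x_8)=J_6,\\
J_1:J_2=(x_2,x_3,x_5,x_6,x_8),\qquad J_2:J_3=(x_2,x_4,x_5,x_6,x_8),\\
J_3:J_4=J_4:J_5=(x_2,x_3,x_5,x_6,x_7,x_8).
\end{gather*}
The remaining ideals in $\mathcal F$ also satisfy the condition. Indeed, $A/(x_6,x_8)$ is defined by quadratic monomials, and in such a ring the colon of an ideal generated by variables by another variable is again generated by variables.
\end{proof}

The first five monomials in \eqref{eq:survivors} form a pentagon. We use it to exclude quadratic Gr\"obner bases in all coordinate systems at once.

\begin{Theorem}
\label{thm:koszul}
Assume that the characteristic of $K$ is not $2$. For every $n\geq 8$ there is an $n$-generated numerical semigroup whose tangent cone is Cohen-Macaulay and Koszul, but not $G$-quadratic.
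\end{Theorem}

\begin{proof}
Let $L$ be a numerical semigroup, and let $\ell\in L$ be odd and a sum of at least three generators. By \cite[Theorem 2.3(a)]{HeS}, the tangent cone of the semigroup generated by $\ell$ and the doubles of the elements of $L$ is $(\gr_\mm K[L])[y]/(y^2)$. Applying this $n-8$ times to the semigroup in Lemma \ref{lemma:example}, we obtain an $n$-generated semigroup with tangent cone
$$
G=A[x_1,x_9,\dots,x_n]/(x_9^2,\dots,x_n^2).
$$
This ring is Cohen-Macaulay and Koszul, and $G/(x_1)$ vanishes in degree $n-5$.

Let $\xi_1,\dots,\xi_n$ be the basis of $G_1^*$ dual to $x_1,\dots,x_n$. We view $G_2^*$ as the space of symmetric bilinear forms on $G_1$ that vanish on the quadratic relations of $G$. Write $\xi\circ\eta=\xi\otimes\eta+\eta\otimes\xi$. Then $G_2^*$ contains $\xi_1\circ\eta$ for every $\eta\in G_1^*$. It also contains the forms
\begin{gather}
\xi_7\circ\xi_2,\quad\xi_2\circ\xi_4,\quad\xi_4\circ\xi_3,\quad\xi_3\circ\xi_5,\quad\xi_5\circ\xi_7,\quad
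\xi_i\circ\xi_j\ \ (i\geq9,\ j\neq i),\label{eq:edges}\\
\tfrac12\,\xi_6\circ\xi_6+\xi_4\circ\xi_7.\label{eq:diagonal}
\end{gather}

Suppose that $G\cong K[X_1,\dots,X_n]/I$, where $\ini_<(I)$ is generated by quadratic monomials. Call a monomial \emph{standard} if it is not in $\ini_<(I)$. For $0\neq\xi\in G_1^*$, let $\nu(\xi)$ be the smallest variable $X_i$ with $\xi(X_i)\neq0$. We use two facts.
\begin{itemize}
\item The smallest monomial on which a nonzero form in $G_2^*$ does not vanish is standard. Otherwise the form would not vanish on a quadric in $I$ having this monomial as leading term.
\item The smallest monomial on which $\xi\circ\eta$ does not vanish is $\nu(\xi)\nu(\eta)$. When $\nu(\xi)=\nu(\eta)$, this uses that $2\neq0$ in $K$.
\end{itemize}

Let $X=\nu(\xi_1)$. By these facts, $XX_i$ is standard for every $i$. So $X$ divides no minimal generator of $\ini_<(I)$, and $K[X_1,\dots,X_n]/(\ini_<(I),X)$ has the Hilbert series of $G/(x_1)$. Call two variables other than $X$ \emph{adjacent} if their product is standard. As there are no standard monomials of degree $n-5$ in these variables, no variable is adjacent to itself, and no $n-5$ variables are pairwise adjacent.

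Subtracting multiples of $\xi_1$ from $\xi_2,\dots,\xi_n$, we may assume that $\xi_i(X)=0$ for $i\geq2$. The forms \eqref{eq:edges} and \eqref{eq:diagonal} still lie in $G_2^*$. Put $Y_i=\nu(\xi_i)$, so that $Y_i\neq X$ for $i\geq 2$. Each form $\xi_i\circ\xi_j$ in \eqref{eq:edges} makes $Y_i$ and $Y_j$ adjacent.

If $Y_4=Y_7$, then the $n-5$ variables $Y_3,Y_4,Y_5,Y_9,\dots,Y_n$ are pairwise adjacent, which is impossible. So $Y_4\neq Y_7$, and the monomials $Y_6^2$ and $Y_4Y_7$ are different. The smaller of the two is then the smallest monomial on which \eqref{eq:diagonal} does not vanish, so it is standard. It cannot be $Y_6^2$, hence $Y_4$ and $Y_7$ are adjacent. Now $Y_2,Y_4,Y_7,Y_9,\dots,Y_n$ are pairwise adjacent, a contradiction.
\end{proof}

\section{A postponed proof}
\label{sec:proof}

In this section we prove Proposition \ref{prop:transfer}. We construct $H$ so that the products which vanish in $R_p$ become, in $K[H]$, multiples of a high power of $x$.

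Choose $T\geq1$ such that $|u|\leq T$ for all $u\in W$. Choose an additive map $\pi:\NN^d\to\NN$ that is injective on the vectors of degree at most $4T$. Let $p$ be so large that $e=|W|+p$ exceeds all values of $\pi$ on these vectors. We identify $\ZZ/e\ZZ$ with $[0,e-1]$.

Label the $K[x]$-basis of $R_p$ as $(b_c)_{c\in\ZZ/e\ZZ}$, where $b_{\pi(u)}$ is $b_u$ for $u\in W$, and the remaining $b_c$ are $y_1,\dots,y_p$. Put $\varepsilon(\pi(u))=\varepsilon(u)$ for $u\in W$, and $\varepsilon(c)=0$ for $c\notin\pi(W)$. Define
$$
\lambda(c)=
\begin{cases}
4|u| & \text{if } c=\pi(u) \text{ with } u\in W,\\
2|u|+1 & \text{if } c=\pi(u) \text{ with } u\notin W,\ |u|\leq 2T,\\
4T+1 & \text{otherwise.}
\end{cases}
$$
Then $\lambda(0)=0$, and $3\leq\lambda(c)\leq 4T+1$ for $c\neq0$.

Call a list $c_1,\dots,c_l$ of nonzero classes \emph{tame} if $l\leq1$, or if $c_i=\pi(u_i)$ with $u_i\in W$ and $u_1+\dots+u_l\in W$. These are exactly the lists with $b_{c_1}\cdots b_{c_l}\neq0$ in $R_p$. For a tame pair we have $\lambda(c+c')=\lambda(c)+\lambda(c')$. We claim that
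\begin{equation}
\label{eq:strict}
\lambda(c+c')\leq\lambda(c)+\lambda(c')-1\quad\text{if the pair } c,c' \text{ is not tame.}
\end{equation}
This is clear if $\lambda(c)$ or $\lambda(c')$ equals $4T+1$. Otherwise $c=\pi(u)$ and $c'=\pi(u')$, with $|u|,|u'|\leq2T$, $\lambda(c)\geq2|u|+1$ and $\lambda(c')\geq2|u'|+1$. We have $u+u'\notin W$, since $W$ is an order ideal and the pair is not tame. The injectivity of $\pi$ now gives $\lambda(c+c')=\min\{2|u+u'|+1,\ 4T+1\}$, and \eqref{eq:strict} follows.

Put $L=8T+1$ and
$$
w(c)=c+e\big(L\lambda(c)-\varepsilon(c)\big),\qquad H=\bigcup_{c}\big(w(c)+e\NN\big).
$$
Let $c_1,\dots,c_l$ be nonzero classes with sum $c$, and write
$$
w(c_1)+\dots+w(c_l)=w(c)+ej.
$$

If the list is tame, then $j=\varepsilon(c)-\sum\varepsilon(c_i)\geq0$, and $b_{c_1}\cdots b_{c_l}=x^jb_c$ in $R_p$.

If the list is not tame, let $\Delta=\sum\lambda(c_i)-\lambda(c)$. Adding the classes one at a time, we meet a pair that is not tame, so $\Delta\geq1$ by \eqref{eq:strict}. We also have $\Delta\geq3l-4T-1$. The first bound gives $L\Delta>2l$ when $l\leq4T$, and the second gives the same when $l>4T$. Therefore
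\begin{equation}
\label{eq:wild}
j\geq L\Delta-l>l.
\end{equation}

In both cases $j\geq 0$, so $H$ is a numerical semigroup. Identify $K[H]$ with $R_p$ as a $K[x]$-module, by $x=t^e$ and $b_c=t^{w(c)}$. In either ring, $\mm^k$ is spanned by the products $x^ib_{c_1}\cdots b_{c_l}$ with all $c_\nu\neq 0$ and $i+l\geq k$. Such a product is either zero or a basis monomial $x^jb_c$. Define the order of a basis monomial as the largest number of factors in an expression for it.

Products with a tame list have the same value in both rings. A product whose list is not tame is zero in $R_p$. In $K[H]$ it equals $x^{i+j}b_c$ with $j>l$, by \eqref{eq:wild}. This monomial has order at least $i+j>i+l$, so such a product never attains the order of its value.

Hence each basis monomial has the same order in both rings, and it is attained only by tame products. To multiply the initial forms of two basis monomials, concatenate two expressions of maximal length. If the resulting list is tame, the outcome is the same in both tangent cones. If it is not tame, the outcome is zero in both. Thus $\gr_\mm K[H]\cong\gr_\mm R_p$, and Proposition \ref{prop:transfer} is proved. \qed

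\begin{thebibliography}{99}

\bibitem{Blancafort} C.~Blancafort, \emph{Hilbert functions of graded algebras over Artinian rings}, J. Pure Appl. Algebra \textbf{125} (1998), 55--78.

\bibitem{BE} C.~Blancafort, J.~Elias, \emph{On the growth of the Hilbert function}, Math. Z. \textbf{234} (2000), 507--517.

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge Univ. Press, 1998.

\bibitem{CTV} A.~Conca, N.~V.~Trung, G.~Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. \textbf{89} (2001), 201--216.

\bibitem{ES} P.~Eakin, A.~Sathaye, \emph{Prestable ideals}, J. Algebra \textbf{41} (1976), 439--454.

\bibitem{Eliahou} S.~Eliahou, \emph{Wilf's conjecture and Macaulay's theorem}, J. Eur. Math. Soc. \textbf{20} (2018), 2105--2129.

\bibitem{Elias-poly} J.~Elias, \emph{Characterization of the Hilbert-Samuel polynomials of curve singularities}, Compositio Math. \textbf{74} (1990), 135--155.

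\bibitem{Elias} J.~Elias, \emph{The conjecture of Sally on the Hilbert function for curve singularities}, J. Algebra \textbf{160} (1993), 42--49.

\bibitem{EV} J.~Elias, G.~Valla, \emph{Rigid Hilbert functions}, J. Pure Appl. Algebra \textbf{71} (1991), 19--41.

\bibitem{GGR} A.~V.~Geramita, D.~Gregory, L.~Roberts, \emph{Monomial ideals and points in projective space}, J. Pure Appl. Algebra \textbf{40} (1986), 33--62.

\bibitem{GR} S.~K.~Gupta, L.~G.~Roberts, \emph{Cartesian squares and ordinary singularities of curves}, Comm. Algebra \textbf{11} (1983), 127--182.

\bibitem{HeS} J.~Herzog, D.~I.~Stamate, \emph{Quadratic numerical semigroups and the Koszul property}, Kyoto J. Math. \textbf{57} (2017), 585--612; arXiv:1510.00935.

\bibitem{HW} J.~Herzog, R.~Waldi, \emph{A note on the Hilbert function of a one-dimensional Cohen-Macaulay ring}, Manuscripta Math. \textbf{16} (1975), 251--260.

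\bibitem{OST} A.~Oneto, F.~Strazzanti, G.~Tamone, \emph{One-dimensional Gorenstein local rings with decreasing Hilbert function}, J. Algebra \textbf{489} (2017), 91--114.

\bibitem{Orecchia} F.~Orecchia, \emph{One-dimensional local rings with reduced associated graded ring and their Hilbert functions}, Manuscripta Math. \textbf{32} (1980), 391--405.

\bibitem{Pu} T.~J.~Puthenpurakal, \emph{The Hilbert function of a maximal Cohen-Macaulay module}, Math. Z. \textbf{251} (2005), 551--573.

\bibitem{Rossi} M.~E.~Rossi, \emph{Hilbert functions of Cohen-Macaulay local rings}, Contemp. Math. \textbf{555} (2011), 173--200.

\bibitem{RV} M.~E.~Rossi, G.~Valla, \emph{Cohen-Macaulay local rings of embedding dimension $e+d-3$}, Proc. London Math. Soc. \textbf{80} (2000), 107--126.

\bibitem{RV-book} M.~E.~Rossi, G.~Valla, \emph{Hilbert functions of filtered modules}, Lect. Notes Unione Mat. Ital. \textbf{9}, Springer, 2010.

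\bibitem{Sally} J.~D.~Sally, \emph{Cohen-Macaulay local rings of embedding dimension $e+d-2$}, J. Algebra \textbf{83} (1983), 393--408.

\bibitem{St} D.~I.~Stamate, \emph{On the Cohen-Macaulay property for quadratic tangent cones}, arXiv:1512.04893.

\end{thebibliography}

\end{document}
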